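\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\q}{\mathbf{q}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the Welfare Dichotomy\\ in Competitive Sponsored Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kempe and Lucier proved a dichotomy for search engines that compete for
users. If engines earn revenue only from satisfied users, or if users respond
convexly to search quality, then under non-degeneracy assumptions all
correlated equilibria are deterministic and attain at least half of the
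optimal welfare. Otherwise, welfare can drop by a factor of
$\Omega(\sqrt N)$, where $N$ is the number of pages.

We give a short, self-contained proof of both sides. Determinism is the
equality case of one identity, and the tight welfare guarantee is a union
bound. For the lower bounds, we choose the equilibrium first and write down a
user distribution that supports it. Uniqueness of the equilibrium under
per-impression revenue follows by expanding a square. The lower bounds come
out stronger than before: in particular, the bounds on the Price of Stability
extend to mixed and correlated equilibria, as Kempe and Lucier had asked.
\end{abstract}

\section{Introduction}

A market with several search engines can serve more users than a single
engine, because different engines can cater to different readings of the same
query. Whether it does so depends on incentives. Engines are paid by
advertisers, and a visit may be profitable even when the visitor finds nothing
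of use.

Kempe and Lucier~\cite{KL} modeled this competition and found two sharply
different outcomes. In one, engines commit to fixed rankings, and users lose
at most a factor of $2$. In the other, all engines randomize in the same way,
and users are much worse off than under a monopoly. In this paper, we give a
simpler proof of their dichotomy.

\subsection{The model in brief}

Each of $K$ engines announces a distribution over rankings of $N$ pages. A
random user learns how likely each engine is to satisfy him, and picks one
according to a \emph{selection rule}. The chosen engine earns $1$ if she
satisfies him, and $\beta\in[0,1]$ otherwise. Welfare is the probability that
the user is satisfied. Section~\ref{sec:models} has the full definitions.

\subsection{Our Results}

We prove the dichotomy in the following form.
\begin{enumerate}
\item Let the selection rule be non-indifferent and the user distribution be
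in general position. Suppose that $\beta=0$, or that the rule is convex
(strictly so if $\beta=1$). Then all correlated equilibria are deterministic,
and the correlated Price of Anarchy is at most
$\frac{2K-1-\beta}{K-\beta}\le 2$. This bound is tight for all $K$ and
$\beta$.

\item Under proportional selection, for any $\beta>0$ and large enough $N$,
there are instances with a symmetric pure equilibrium that loses a factor of
$K$. There are also two-engine instances with such an equilibrium that is
worse than a monopoly by a factor of $\sqrt N/8$. When $\beta=1$, no other
equilibrium exists, not even a coarse correlated one.
\end{enumerate}

The proof occupies Sections~\ref{sec:high} and~\ref{sec:low}, and relies on no
earlier result. It differs from the original in four places.

\emph{Determinism.} The proof in \cite{KL} treats convex rules and $\beta=0$
separately, first for an inequality and again for its strictness; the latter
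step uses a perturbation and a change of engine. We write the gain from
derandomizing as a sum of two non-negative terms, and read off what happens
when both vanish.

\emph{The upper bound.} We use the same deviations as \cite{KL}, but observe
that they bound a single measure on user types. The tight constant then comes
from subadditivity, with no signals to track and no parameter to optimize.

\emph{Uniqueness for $\beta=1$.} The original route passes through a symmetry
theorem for cross-concave rules, a full-support argument, and two Lagrangian
calculations. We replace all of these by the fact that each engine can
guarantee herself a $1/K$ share of the market.

\emph{Lower bounds for $\beta<1$.} In \cite{KL}, the equilibrium is expressed
through an implicitly defined multiplier, which is then estimated for each
instance. We go from the equilibrium to the instance. In this direction the
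formula is explicit, and there is no multiplier to estimate.

The appendices are not needed for the two statements above.
Appendix~\ref{app:necessity} shows that two hypotheses cannot be dropped; one
of them is missing from \cite[Theorem~3.1]{KL}. Appendix~\ref{app:symmetry}
supplies the two structural results on symmetric equilibria that accompany the
dichotomy in \cite{KL}. Appendix~\ref{app:stability} extends the
$\Omega(\sqrt N)$ bound on the Price of Stability to $\beta<1$.

\subsection{Related Work}

The model and the dichotomy are due to Kempe and Lucier~\cite{KL}. So are the
two deviations used in Section~\ref{sec:high}, the tight example, and the idea
of placing pages of weight about $1/\sqrt N$ among pages of weight about
$1/N$. Their model is related to the dueling algorithms of Immorlica et
al.~\cite{dueling}, whose welfare was studied by Dehghani et al.~\cite{DHMS}.

Adding up deviations toward an optimum is the method of Vetta~\cite{Vetta} and
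Roughgarden~\cite{Roughgarden}. With $\beta=0$, deterministic strategies and
equal sharing of users, the game is a covering game in the sense of
Gairing~\cite{Gairing}, for which the bound $2-1/K$ is known.
Nakajima~\cite{Nakajima} gives a short proof for the singleton case. In
contrast, the dichotomy must handle randomized rankings, unequal sharing, and
revenue from dissatisfied users.

With $\beta=1$ and proportional selection, the singleton game is a lottery
Colonel Blotto game. Its proportional equilibrium goes back to
Friedman~\cite{Friedman}; see Duffy and Matros~\cite{DM} for more than two
players. That proportional betting protects a player against every opponent is
also a classical idea, found for example in Bell and Cover~\cite{BC}.
Theorem~\ref{thm:unique} applies this idea to search engines.

\section{Models and Concepts}\label{sec:models}

\subsection{The Search Engine Competition Game}

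There are $K\ge2$ engines, $N\ge 2$ pages, and finitely many user
\emph{types}. Type $\tau=(S,t)$ has probability $\gamma(\tau)>0$, and is
satisfied by a permutation of the pages if some page of $S$ appears in the
first $t$ positions. Let $A_\sigma$ be the set of types satisfied by the
permutation $\sigma$. The distribution $\gamma$ is in \emph{general position}
if distinct sets of types have distinct probabilities.

A \emph{pure strategy} of engine $i$ is a distribution $D_i$ over
permutations. It satisfies type $\tau$ with probability
$q_i=\Pr_{\sigma\sim D_i}[\tau\in A_\sigma]$. It is \emph{deterministic} if
$A_\sigma$ is the same for all $\sigma$ in its support, or equivalently, if
$q_i\in\{0,1\}$ for every type.

Given $\q=(q_1,\dots,q_K)$, the user visits engine $i$ with probability
$f_i(\q)$, where $\sum_i f_i(\q)=1$. Each $f_i$ is non-decreasing in $q_i$ and
non-increasing in the other coordinates. Engine $i$'s expected revenue from
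this user is
\[
h_i(\q)=f_i(\q)\cdot\bigl(\beta+(1-\beta)q_i\bigr).
\]
Note that $h_i$ is non-decreasing in $q_i$, and that $\sum_i h_i(\q)\le1$. We
write $(x,\q_{-i})$ for $\q$ with $q_i$ replaced by $x$.

\subsection{Equilibria and the Price of Anarchy}

The engines may choose their pure strategies as functions of correlated
signals, which are independent of the user's type. As in \cite{KL}, the
signals live on a finite probability space; we discard outcomes of probability
$0$.\footnote{Finiteness is only a convenience. For a general space and
measurable $f$, read ``always'' as ``almost surely'' in the proofs.}
Thus $\q$ is a random vector, depending on the signals and the type. Engine
$i$ has payoff $\E[h_i(\q)]$, and the \emph{welfare} is
$W=\E[\sum_i f_i(\q)q_i]$. Let $\OPT$ be the supremum of $W$ over all strategy
profiles.

In a \emph{correlated equilibrium}, each engine's strategy is a best response
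conditioned on her signal. In a \emph{coarse correlated equilibrium}, no
engine gains by ignoring her signal and playing a fixed pure strategy. Nash
equilibria are correlated equilibria, which in turn are coarse correlated
equilibria. The \emph{Price of Anarchy} (PoA) and \emph{Price of Stability}
(PoS) are the supremum and infimum of $\OPT/W$ over the equilibria of a given
kind.

\subsection{Selection Rules}

The rule $f$ is \emph{(strictly) convex} if $x\mapsto f_i(x,\q_{-i})$ is
(strictly) convex for all $i$ and $\q_{-i}$. It is \emph{symmetric} if it is
invariant under renaming the engines. It is \emph{non-indifferent} if it has
the following two properties.
\begin{description}
\item[(N1)] If $\q$ has at least two positive coordinates, and some coordinate
lies in $(0,1)$, then $f_j(\q)<f_j(1,\q_{-j})$ for some $j$ with $q_j>0$.
\item[(N2)] If some coordinate of $\q$ equals $1$, then $f_j(\q)=0$ for all
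$j$ with $q_j=0$.
\end{description}
The \emph{proportional} rule is $f_i(\q)=q_i/\sum_j q_j$, with
$f_i(\zero)=1/K$.

\subsection{The Singleton Game}

In the \emph{singleton game}, each user wants one page and looks only at the
first position. We write $\gamma_n>0$ for the probability that he wants page
$n$. A pure strategy is then just a distribution over the page shown first.

\section{Rounding, Determinism, and High Welfare}\label{sec:high}

Instead of announcing $D_i$, engine $i$ could draw $\sigma\sim D_i$ and
announce $\sigma$. This rounds $q_i$ to $1$ with probability $q_i$, and to $0$
otherwise. Writing $f_i^x=f_i(x,\q_{-i})$, her expected gain is
\begin{equation}\label{eq:round}
\begin{split}
r_i(\q)&=q_if_i^1+(1-q_i)\beta f_i^0-h_i(\q)\\
&=\beta\bigl[q_if_i^1+(1-q_i)f_i^0-f_i(\q)\bigr]
 +(1-\beta)\,q_i\bigl[f_i^1-f_i(\q)\bigr].
\end{split}
\end{equation}
In the last line, the first term is non-negative if $\beta=0$ or $f$ is
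convex. The second is non-negative by monotonicity.

\begin{theorem}\label{thm:det}
Every correlated equilibrium is deterministic in each of these cases:
\begin{enumerate}
\item $\beta<1$, the rule $f$ is convex, and no function
$x\mapsto f_i(x,\q_{-i})$ is constant;
\item $\beta=1$ and $f$ is strictly convex;
\item $\beta<1$, $\gamma$ is in general position, $f$ is non-indifferent, and
either $\beta=0$ or $f$ is convex.
\end{enumerate}
\end{theorem}

For $\beta<1$, Theorem~3.1 of \cite{KL} is stated for all convex rules. In
that generality it is false (Example~\ref{ex:constant}). Cases 1 and 3 give
two ways to repair it. Case~1 includes every convex rule for which $h_i$ is
strictly convex in $q_i$, which is the property that the original proof uses.

\begin{proof}
Fix an engine $i$ and a value of her signal, and let $D_i$ be the strategy she
then plays. Let $g(\sigma)$ be her conditional expected gain from announcing
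$\sigma$ instead. At equilibrium, $g(\sigma)\le0$ for all $\sigma$. The
average of $g$ under $D_i$ is the conditional expectation of $r_i(\q)\ge0$.
Hence $g$ vanishes on the support of $D_i$, and $r_i(\q)=0$ given this signal.
As the engine and signal were arbitrary, we always have $r_j(\q)=0$ for all
$j$.

Suppose that $0<q_i<1$. In Case~1, $f_i(\q)\le q_if_i^1+(1-q_i)f_i^0<f_i^1$,
so the second term of \eqref{eq:round} is positive. In Case~2, the first term
is positive. Both are impossible, which settles these cases.

In Case~3, the vanishing of the second term gives $f_j(\q)=f_j(1,\q_{-j})$
for all $j$ with $q_j>0$. By (N1), $0<q_i<1$ therefore forces $\q_{-i}=\zero$.
Now take $\sigma,\sigma'$ in the support of $D_i$. A type satisfied by exactly
one of them has $0<q_i<1$, so engine $i$ has no competitor for it. She earns
$1$ from this type if she satisfies it, by (N2), and
$h_i(\zero)\le\beta<1$ if she does not. Thus,
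\[
0=g(\sigma)-g(\sigma')
 =\bigl(1-h_i(\zero)\bigr)\cdot
  \bigl(\gamma(A_\sigma)-\gamma(A_{\sigma'})\bigr),
\]
and general position yields $A_\sigma=A_{\sigma'}$.
\end{proof}

\subsection{A Tight Bound on the Correlated Price of Anarchy}

\begin{theorem}\label{thm:poa}
If $f$ satisfies (N2), then every deterministic coarse correlated equilibrium
has $W\ge\frac{K-\beta}{2K-1-\beta}\cdot\OPT$.
\end{theorem}

\begin{proof}
Let $C$ be the event that $\q\ne\zero$. By determinism and (N2), $W=\Pr[C]$.
We identify a set $A$ of types with the event $\tau\in A$, and define the
measure
\[
\nu(A)=(K-\beta)\Pr[A\setminus C]+\Pr[A\cap C].
\]
Fix a permutation $\sigma$, and add up the engines' gains from unilaterally
switching to it:
\[
G=\sum_i\bigl(h_i(\Ind{\tau\in A_\sigma},\q_{-i})-h_i(\q)\bigr).
\]
On $A_\sigma\setminus C$, we have $G=K-\beta$ by (N2). On
$C\setminus A_\sigma$, we have $G\ge-1$. Elsewhere, the switch lowers no
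$q_i$, so $G\ge0$. Since $\E[G]\le0$, we get
$(K-\beta)\Pr[A_\sigma\setminus C]\le\Pr[C\setminus A_\sigma]$, that is,
\[
\nu(A_\sigma)\le W.
\]

In any strategy profile, we may let all $K$ engines draw their permutations in
advance, and the user can be satisfied only if one of these satisfies him.
Hence $\OPT\le\Pr[O]$ for some union $O$ of $K$ sets of the form $A_\sigma$.
The union bound for $\nu$, together with $K-1-\beta\ge0$, gives
\[
KW\ge\nu(O)=(K-\beta)\Pr[O]-(K-1-\beta)\Pr[O\cap C]
\ge(K-\beta)\OPT-(K-1-\beta)W.\qedhere
\]
\end{proof}

The example of \cite[Proposition~3.3]{KL} shows that the constant is best
possible. Like the original, our verification uses (N2).

\begin{proposition}\label{prop:tight}
Let $f$ be symmetric and satisfy (N2), and let $\beta=0$ or $f$ be
convex.\footnote{Here is a rule that is symmetric, strictly convex and
non-indifferent. Mark each engine $i$ independently with probability $q_i^2$.
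Choose uniformly among the marked engines, or among all engines if none is
marked.}
Some singleton game has pure PoA at least $\frac{2K-1-\beta}{K-\beta}$, and
instances in general position approach this bound.
\end{proposition}

\begin{proof}
Take $N=K$, so that $\OPT=1$, and let all engines show page~$1$, so that
$W=\gamma_1$. Since $r_i\ge0$, it suffices to consider a deviation to a single
page $n>1$. It gains $(1-\beta/K)\gamma_n$ and loses $\gamma_1/K$. The profile
is thus an equilibrium whenever $\gamma_1\ge(K-\beta)\gamma_n$ for all $n>1$.
Take $\gamma$ proportional to $(K-\beta,1,\dots,1)$. For general position,
increase the first entry slightly and then perturb.
\end{proof}

\section{Proportional Selection and Low Welfare}\label{sec:low}

We turn to the second half of the dichotomy. Throughout this section, we
consider the singleton game with the proportional rule.

\subsection{When Only Visits Matter: $\beta=1$}

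Suppose that one engine plays the distribution $\gamma$, and that the other
engines' strategies add up to the vector $s$. Her share of the visits is
\begin{equation}\label{eq:share}
\sum_n\frac{\gamma_n^2}{\gamma_n+s_n}
=\frac1K+\frac1{K^2}\sum_n\frac{(s_n-(K-1)\gamma_n)^2}{\gamma_n+s_n}.
\end{equation}
To check this, put $T_n=\gamma_n+s_n$, expand $(T_n-K\gamma_n)^2/T_n$, and use
$\sum_nT_n=K$.

\begin{theorem}\label{thm:unique}
Let $\beta=1$. The profile in which all engines play $\gamma$ is a pure Nash
equilibrium, and it is the only coarse correlated equilibrium.
\end{theorem}

\begin{proof}
The payoffs add up to $1$, and by \eqref{eq:share}, playing $\gamma$
guarantees at least $1/K$. So an engine whose rivals all play $\gamma$ earns
at most $1/K$, and the profile is an equilibrium.

In any coarse correlated equilibrium, each engine earns at least $1/K$, hence
exactly $1/K$. Switching to $\gamma$ cannot earn her more, so the squares in
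\eqref{eq:share} always vanish. The strategies $x^1,\dots,x^K$ therefore
always satisfy $\sum_{j\ne i}x^j=(K-1)\gamma$ for all $i$. Summing over $i$
gives $\sum_jx^j=K\gamma$, and so $x^i=\gamma$.
\end{proof}

\subsection{When Every Visit Has Some Value: $\beta>0$}

For a lower bound, we are free to pick the equilibrium and fit the users to
it. Let $z=\frac{(2K-1)(1-\beta)}{(K-1)\beta}$.

\begin{lemma}\label{lem:fit}
Let $\beta>0$, and let $p$ be a distribution over pages with $p_n>0$ and
$(1-\beta)(K-1)p_n\le\beta$ for all $n$. Let $\gamma_n$ be proportional to
$p_n/(1+zp_n)$. Then it is a pure Nash equilibrium for all engines to play
$p$. Moreover, the ratios $\gamma_n/p_n$ are within a factor of $4$ of each
other.
\end{lemma}

\begin{proof}
Put $s_n=(K-1)p_n$. An engine who plays $x$ while the others play $p$ earns
$\sum_n\gamma_n\phi_n(x_n)$, where
\[
\phi_n(y)=\frac{y\,(\beta+(1-\beta)y)}{y+s_n}
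=(1-\beta)y+\bigl(\beta-(1-\beta)s_n\bigr)\frac{y}{y+s_n}.
\]
By hypothesis $\beta-(1-\beta)s_n\ge0$, so $\phi_n$ is concave.
Differentiating gives
\begin{equation}\label{eq:slope}
\phi_n'(p_n)=\frac{(K-1)\beta}{K^2}\cdot\frac{1+zp_n}{p_n},
\end{equation}
so $\gamma_n\phi_n'(p_n)$ is a constant $c$. Therefore,
$\sum_n\gamma_n(\phi_n(x_n)-\phi_n(p_n))\le c\sum_n(x_n-p_n)=0$. The last
claim holds because $0\le zp_n\le\frac{2K-1}{(K-1)^2}\le3$.
\end{proof}

\subsection{Lower Bounds on the Prices of Anarchy and Stability}

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item If $N\ge K$ and $\beta>\frac{K-1}{N+K-1}$, some instance has pure PoA at
least $K$.
\item If $K=2$ and $\beta>\frac1{\sqrt N+1}$, some instance has pure PoA at
least $\sqrt N/8$. This holds even if $\OPT$ is replaced by the best welfare
of a single engine.
\end{enumerate}
Instances in general position approach both bounds. For $\beta=1$, both bounds
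hold for the PoS, even over coarse correlated equilibria.
\end{theorem}

This contains Propositions~4.3, 5.2 and 5.3 of \cite{KL}. The last two assume
$\beta>\frac{2K}{N+2K}$ and $\beta>\frac6{\sqrt N}$, respectively.

\begin{proof}
We apply Lemma~\ref{lem:fit}, whose equilibrium has $W=\sum_n\gamma_np_n$. For
both choices of $p$ below, the assumption on $\beta$ says exactly that
$(1-\beta)(K-1)\max_np_n<\beta$.

For the first part, let $p$ be uniform. Then $\gamma$ is uniform and $W=1/N$,
while showing $K$ distinct pages gives welfare $K/N$.

For the second, let $p_1=1/\sqrt N$, and spread the remaining probability
evenly. Then $p_n\le1/N$ for $n>1$, so $\sum_np_n^2\le2/N$, and
\[
W\le\frac{4\gamma_1}{p_1}\sum_np_n^2\le\frac{8\gamma_1}{\sqrt N}.
\]
Always showing page~$1$ gives welfare $\gamma_1$, with one engine or with two.

For general position, let $A\ne B$ be sets of pages. The rational function
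$\sum_{n\in A}\frac{p_n}{1+zp_n}-\sum_{n\in B}\frac{p_n}{1+zp_n}$ is non-zero
at some vertex of the simplex, hence almost everywhere on it. So almost every
small perturbation of $p$ puts $\gamma$ in general position. The claim for
$\beta=1$ follows from Theorem~\ref{thm:unique}.
\end{proof}

\section{Conclusions and Future Work}

When rounding never hurts an engine, non-degenerate equilibria are
deterministic, and the welfare guarantee is a union bound. Under proportional
selection with $\beta>0$, every sufficiently diffuse strategy is a symmetric
equilibrium for a comparable user distribution, and diffuse strategies serve
users poorly.

Kempe and Lucier also asked whether asymmetric pure equilibria can be ruled
out for $\beta\in(0,1)$. Appendix~\ref{app:stability} shows that for two
engines and no very popular page, all equilibria obey a common upper bound on
welfare. We have not characterized these equilibria.

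\appendix

\section{Necessity of Assumptions in Theorems~\ref{thm:det}
and~\ref{thm:poa}}\label{app:necessity}

\begin{example}[Convexity alone does not give determinism]\label{ex:constant}
The constant rule $f\equiv(1,0)$ is convex. Engine~2 earns nothing and affects
nobody. Any strategy for her, together with a best response of engine~1, is an
equilibrium.
\end{example}

The welfare bound in \cite[Theorem~3.2]{KL} assumes non-indifference, although
the informal summary of the dichotomy there does not mention it. Some such
assumption is needed.

\begin{example}[Strict convexity alone does not give high welfare]
Take the singleton game with $\beta=1$, $K=N=2$, and $\gamma$ proportional to
$(1+\epsilon,\epsilon)$ for a small $\epsilon>0$. Let
\[
f_1(\q)=\epsilon\,(1-q_2^2+q_1^2q_2^2)+\epsilon^2(1+q_1^2-q_2^2),
\qquad f_2=1-f_1.
\]
This rule is monotone and strictly convex. Let engine $i$ show page $i$. If
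either engine switches pages, her payoff changes by
$\pm(\epsilon^2\gamma_1-(\epsilon+\epsilon^2)\gamma_2)=0$. By convexity, the
profile is an equilibrium. Its welfare is at most
$f_1(1,0)+\gamma_2=O(\epsilon)$, whereas $\OPT\ge\gamma_1>1/2$.
\end{example}

\section{Symmetry of Equilibria}\label{app:symmetry}

Theorems~4.1 and~5.1 of \cite{KL} are steps toward the lower bounds there.
Section~\ref{sec:low} bypasses them, but they also describe the lack of
specialization, so we include them. The arguments are essentially the original
ones. Both concern the singleton game.

A symmetric rule is \emph{strictly cross-concave} if for all $a<b$, all values
$\mathbf{w}$ of the remaining coordinates, and all sufficiently small
$\epsilon>0$,
\[
f_1(a+\epsilon,b,\mathbf{w})-f_1(a,b,\mathbf{w})
>f_1(b,a,\mathbf{w})-f_1(b-\epsilon,a,\mathbf{w}).
\]

\begin{proposition}
If $\beta=1$ and $f$ is symmetric and strictly cross-concave, then all engines
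play the same strategy in every pure Nash equilibrium.
\end{proposition}

\begin{proof}
Suppose that two engines play $x\ne y$, and choose pages with $x_m<y_m$ and
$x_n>y_n$. The first engine can move probability $\epsilon$ from $n$ to $m$,
and the second can move it from $m$ to $n$. On each of the two pages, for
small $\epsilon$, the gain in one deviation exceeds the loss in the other. So
one of the deviations is profitable.
\end{proof}

\begin{proposition}
Under the proportional rule with $\beta>0$, there is at most one symmetric
pure Nash equilibrium. If $\beta\ge1-1/K$, there is exactly one.
\end{proposition}

\begin{proof}
Let all engines play $p$ at equilibrium. If $p_n=0$, moving an arbitrarily
small probability to page $n$ would raise an engine's revenue from that page
from $\beta\gamma_n/K$ to at least $\beta\gamma_n$, at arbitrarily small cost.
So all $p_n$ are positive, and optimality makes $\gamma_n\phi_n'(p_n)$
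constant. By \eqref{eq:slope}, this means that
$p_n=\gamma_n/(\lambda-z\gamma_n)$ for some $\lambda>z\max_n\gamma_n$. Over
this range of $\lambda$, the sum of these expressions decreases strictly from
$\infty$ to $0$, so exactly one $\lambda$ gives a distribution. If
$\beta\ge1-1/K$, then $(1-\beta)(K-1)\le\beta$, and Lemma~\ref{lem:fit}
applies to that distribution.
\end{proof}

\section{The Price of Stability for $\beta<1$}\label{app:stability}

\begin{proposition}
Consider the singleton game with the proportional rule and $K=2$. If
$\beta\ge6\max_n\gamma_n$, then every coarse correlated equilibrium has
$W\le18\sum_n\gamma_n^2$. Consequently, for $\beta\ge6/\sqrt N$, the instance
from the second part of Theorem~\ref{thm:lower} has PoS $\Omega(\sqrt N)$.
\end{proposition}

\begin{proof}
Let $x,y$ be the engines' random strategies, and write
$d(x)=\sum_n\frac{(x_n-\gamma_n)^2}{x_n+\gamma_n}$. By \eqref{eq:share},
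playing $\gamma$ against $x$ earns at least $\beta(\frac12+\frac14d(x))$. The
two equilibrium payoffs add up to $\beta+(1-\beta)W$, so
$\E[d(x)+d(y)]\le4W/\beta$. Since
$x_n\le3\gamma_n+\frac{(x_n-\gamma_n)^2}{x_n+\gamma_n}$, and likewise for
$y_n$,
\[
W\le\E\Bigl[\sum_n\gamma_n(x_n+y_n)\Bigr]
\le6\sum_n\gamma_n^2+\frac\beta6\cdot\frac{4W}\beta.
\]
This proves the first claim. In the instance of Theorem~\ref{thm:lower}, page
$1$ has the largest $\gamma_n$ and the smallest ratio $\gamma_n/p_n$. As
$\gamma$ and $p$ both sum to $1$, Lemma~\ref{lem:fit} gives
$p_1/4\le\gamma_1\le p_1=1/\sqrt N$ and $\gamma_n\le4p_n$ for all $n$. Hence
every equilibrium has $W=O(1/N)$, while $\OPT\ge1/(4\sqrt N)$.
\end{proof}

\end{document}
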